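\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\St}{\mathbb S}
\newcommand{\mm}{\mathbf m}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\title{Phase separation governed by a Cahn--Hilliard system with inertia:\\
Variational solutions for singular potentials in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

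\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper studies the Cahn--Hilliard system with an inertial term for a mixture of any number of species, whose volume fractions are constrained by a logarithmic or an obstacle potential. As far as we know, existence of solutions in more than one space dimension has so far required either a regular potential or an additional viscosity. We prove global existence of variational solutions in smooth planar domains, without viscosity and for arbitrary data of finite energy. The singular force is bounded only in $L^1$, so the constraint is expressed by a variational inequality. Inertia produces a defect measure in this inequality. We identify the defect with a pressure in a momentum balance and show by a heat flow argument that it vanishes. We also justify the deep quench limit and obtain a convergence rate for vanishing inertia. The three-dimensional problem is not settled here.
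\end{abstract}

\section{Introduction}
A homogeneous mixture that is cooled below its critical temperature splits into regions of different composition. The usual description of this process goes back to Cahn and Hilliard \cite{CH} and assumes that the mass flux follows the gradient of the chemical potential without delay; see \cite{Mir} for an account of the theory and its applications. For the early stage of the decomposition after a rapid quench, Galenko and co-workers \cite{GJ,GL} proposed to give the flux a positive relaxation time. This adds an inertial term to the equation and removes its smoothing effect.

The model is as follows. A mixture of $m+1$ species fills a bounded domain $\Omega\subset\R^2$. Its composition is described by an order parameter $\phi$ with values in a simplex $\K\subset\R^m$, whose barycentric coordinates $\ell_0,\dots,\ell_m$ are the volume fractions. For a binary mixture, $\K=[-1,1]$. The free energy is
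\[
E(\phi)=\int_\Omega \tfrac12|\nabla\phi|^2+F_0(\phi)+F_1(\phi)\,dx,
\]
with $F_0$ convex and $F_1$ smooth. For a relaxation time $\tau>0$, and with $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\pd\Omega$, we consider
\begin{subequations}\label{sys}
\begin{alignat}{2}
\tau\pd_{tt}\phi+\pd_t\phi&=\Delta\mu &&\quad\text{in }Q,\\
\mu&\in-\Delta\phi+\pd F_0(\phi)+F_1'(\phi) &&\quad\text{in }Q,\label{sys:mu}\\
\pd_{\mathbf n}\phi&=\pd_{\mathbf n}\mu=0 &&\quad\text{on }\Sigma,\\
\phi(0)&=\phi_0,\quad \pd_t\phi(0)=\phi_1 &&\quad\text{in }\Omega.
\end{alignat}
\end{subequations}
The constraint $\phi\in\K$ is enforced by setting $F_0=+\infty$ outside $\K$. The two standard choices are the logarithmic potential at temperature $\theta>0$,
\begin{equation}\label{log}
F_0=\theta F_{\log},\qquad F_{\log}=\ln(m+1)+\sum_{i=0}^m\ell_i\ln\ell_i\quad\text{on }\K,
\end{equation}
and the obstacle potential $F_0=\mathbb I_\K$, which vanishes on $\K$.

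For $\tau=0$, well-posedness with these potentials is classical \cite{BE,EL}. For $\tau>0$, most of the literature replaces them by regular potentials such as polynomials, which do not preserve the constraint. We mention \cite{Deb,ZM} in one dimension, \cite{GSZ} in two dimensions and \cite{GSSZ,SZ} in three dimensions. The closest result for singular potentials is due to Scala and Schimperna \cite{SS}. They add a viscous term $\delta\pd_t\phi$ with $\delta>0$ to \eqref{sys:mu} and construct weak solutions of the scalar equation, using a duality formulation from \cite{BRSS}. Viscosity makes the velocities of the approximate solutions compact, and this is what identifies the singular term. The role of viscosity in hyperbolic obstacle problems is also discussed in \cite{CR}. To our knowledge, existence for \eqref{sys} itself has remained open in dimensions greater than one. We prove it in dimension two.

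Our starting point is the method of Garcke, Lam, N\"urnberg and Signori \cite{GLNS} for a Cahn--Hilliard--Swift--Hohenberg system, which builds on \cite{CMP,MZ}. Testing with the difference between the solution and an interior point of $\K$ bounds the regularized singular force $\xi_n$ in $L^1(Q)$. This is too weak for an equation, but by convexity it suffices for a variational inequality, for logarithmic and obstacle potentials alike. In \cite{GLNS} the quadratic terms of this inequality converge by parabolic compactness. For \eqref{sys} they include the kinetic energy, with a sign for which weak lower semicontinuity is of no use. The limit inequality then contains a nonnegative defect measure, which records forces exerted on ever thinner spikes of the approximate solutions.

The new observation is that the quantity $\xi_n\cdot(\phi_n-c)$ behind the $L^1$ bound is also the pressure in the momentum balance of the system. Where it is positive, the stress tensor is positive definite, and such a tensor cannot concentrate on thin spikes while remaining nearly free of divergence. We make this quantitative by following the pressure through all length scales with the heat flow. The momentum balance is a form of the multiplier method of Morawetz \cite{Mor}. The principle that a divergence constraint restricts the concentration of tensors of full rank is due to De Philippis and Rindler \cite{DPR} and Serre \cite{Serre}. Heat flow monotonicity has been used for related purposes in \cite{BCT,Sto}. We borrow these ideas, but the proof does not invoke the theorems of those papers.

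Section~\ref{sec:main} derives the model and states the results. Section~\ref{sec:analysis} contains the proofs. The central estimate is Proposition~\ref{prop:key}.

\section{Model derivation, main assumptions and results}\label{sec:main}

\subsection{Notation}
We use the same symbols for spaces of scalar and of vector-valued functions. The inner product and norm of $L^2$ are $(\cdot,\cdot)$ and $\|\cdot\|$, the norm of $L^p$ is $\|\cdot\|_p$, and $\langle\cdot,\cdot\rangle$ denotes a duality pairing. The mean value over $\Omega$ is $\langle\cdot\rangle_\Omega$. On functionals with zero mean, $\N$ is the inverse of the negative Neumann Laplacian, and $\|a\|_*=\|\nabla\N a\|$. We set
\[
\V=L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*)\subset C([0,T];L^2(\Omega)),\qquad
\V_T=\{\varphi\in\V:\varphi(T)=0\}.
\]
For vector-valued functions $a$ and $b$, the vector $a\cdot\nabla b\in\R^2$ has the entries $a\cdot\pd_ib$. The positive semidefinite $2\times2$ matrix $\St(a)$ has the entries $\pd_ia\cdot\pd_la$. Finally, $G_s(x)=(4\pi s)^{-1}e^{-|x|^2/4s}$, and $*$ is convolution in space.

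\subsection{Model derivation}
We combine the mass balance $\pd_t\phi+\dv\mathbf j=0$ with the relaxation law $\tau\pd_t\mathbf j+\mathbf j=-\nabla\mu$. Writing $\mathbf j=\nabla\psi$ gives the first order form of \eqref{sys},
\begin{equation}\label{first}
\pd_t\phi+\Delta\psi=0,\qquad \tau\pd_t\psi+\psi-\Delta\phi+F_1'(\phi)+\xi=0,\qquad \xi\in\pd F_0(\phi),
\end{equation}
with Neumann conditions and $\psi(0)=\psi_0=\N\phi_1$. For smooth solutions,
\[
\frac d{dt}\Big(\frac\tau2\|\nabla\psi\|^2+E(\phi)\Big)+\|\nabla\psi\|^2=0.
\]
A second balance law motivates the proof. If $\tau=1$, $F_0$ is smooth and the terms $\psi+F_1'(\phi)$ are dropped, then for every constant $c\in\R^m$
\[
\tfrac12\pd_t\big(\psi\cdot\nabla\phi-(\phi-c)\cdot\nabla\psi\big)
=\dv\big(\St(\phi)+\St(\psi)\big)+\nabla P-\tfrac14\nabla\Delta\big(|\phi-c|^2+|\psi|^2\big),
\]
with the pressure $P=\frac12\xi\cdot(\phi-c)-F_0(\phi)$. The rigorous version is Lemma~\ref{lem:mom}.

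\subsection{Assumptions and main results}
The following hypotheses are in force throughout.
\begin{enumerate}[label=(A\arabic*)]
\item $\Omega\subset\R^2$ is a bounded domain with smooth boundary, and $T>0$.
\item $F_0:\R^m\to[0,\infty]$ is convex and lower semicontinuous. Its domain $\K=\{F_0<\infty\}$ is bounded and has nonempty interior. Moreover, $F_1\in C^2_c(\R^m)$.
\item $\phi_0,\psi_0\in H^1(\Omega)$, $F_0(\phi_0)\in L^1(\Omega)$, and $\langle\phi_0\rangle_\Omega$ lies in the interior of $\K$.
\end{enumerate}
The set $\K$ need not be a simplex. The compact support of $F_1$ is no restriction, since solutions take values in $\K$.

\begin{defn}[Variational solution]\label{def:var}
A pair $(\phi,\psi)$ is a variational solution of \eqref{sys} if the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\phi\in L^\infty(0,T;H^1(\Omega))\cap W^{1,\infty}(0,T;H^1(\Omega)^*)$, $\psi\in L^\infty(0,T;H^1(\Omega))$, $\phi(0)=\phi_0$ and $F_0(\phi)\in L^\infty(0,T;L^1(\Omega))$. In particular, $\phi\in\K$ a.e.
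\item $\langle\pd_t\phi,\varphi\rangle=(\nabla\psi,\nabla\varphi)$ for all $\varphi\in H^1(\Omega)$ and a.e.\ $t$.
\item The reaction $\xi\in\V_T^*$, defined by
\begin{equation}\label{xi}
\langle\xi,\varphi\rangle=\tau(\psi_0,\varphi(0))+\int_0^T\tau\langle\pd_t\varphi,\psi\rangle-(\nabla\phi,\nabla\varphi)-(\psi+F_1'(\phi),\varphi)\,dt,
\end{equation}
satisfies, for all $\zeta\in\V$ with $\zeta(T)=\phi(T)$ and $F_0(\zeta)\in L^1(Q)$,
\begin{equation}\label{VI}
\langle\xi,\zeta-\phi\rangle\le\int_QF_0(\zeta)-F_0(\phi)\,dx\,dt.
\end{equation}
\item For a.e.\ $t\in(0,T)$,
\begin{equation}\label{energy}
\frac\tau2\|\nabla\psi(t)\|^2+E(\phi(t))+\int_0^t\|\nabla\psi\|^2\,dt'\le\frac\tau2\|\nabla\psi_0\|^2+E(\phi_0).
\end{equation}
\end{enumerate}
\end{defn}

\begin{remark}
Inequality \eqref{VI} is the inclusion $\xi\in\pd F_0(\phi)$ in the duality of $\V_T^*$ and $\V_T$, in the spirit of \cite{BRSS,SS}. Suppose that on an open subset of $Q$ the function $\phi$ takes values in a compact subset of the interior of $\K$, and that $F_0$ is $C^1$ in this interior. Then the choice $\zeta=\phi\pm\eps\varphi$ with smooth $\varphi$ shows that $\xi=F_0'(\phi)$ on that open set. We make no claim of uniqueness.
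\end{remark}

\begin{thm}[Existence of variational solutions]\label{thm:ex}
Under (A1)--(A3), and for every $\tau>0$, the system \eqref{sys} has a variational solution whose reaction is a finite measure on $Q$. More precisely, every sequence of Moreau--Yosida approximations with parameters $\eps_n\to0$ has a subsequence that converges to such a solution in $C([0,T];L^2(\Omega))\times L^2(Q)$.
\end{thm}

The logarithmic and the obstacle problem are related as follows.

\begin{thm}[Deep quench limit]\label{thm:dq}
Let $\theta_n\to0$, and let $(\phi_{\theta_n},\psi_{\theta_n})$ be solutions obtained in Theorem~\ref{thm:ex} for the potentials $\theta_nF_{\log}$ and the same data. Then a subsequence converges in $C([0,T];L^2(\Omega))\times L^2(Q)$ to a variational solution with the obstacle potential $\mathbb I_\K$.
\end{thm}

Although variational solutions may not be unique, for small $\tau$ all of them are close to the solution of the usual Cahn--Hilliard system.

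\begin{thm}[Vanishing inertia]\label{thm:tau}
Let $(\phi_\tau,\psi_\tau)$, $\tau\in(0,1]$, be any variational solutions with the same data $(\phi_0,\psi_0)$. Let $\phi_*$ be the solution of \eqref{sys} with $\tau=0$ and initial value $\phi_0$. Then, with $C$ independent of $\tau$,
\[
\sup_{t\in[0,T]}\|\phi_\tau(t)-\phi_*(t)\|_*^2+\int_0^T\|\phi_\tau-\phi_*\|_{H^1}^2\,dt\le C\tau.
\]
\end{thm}

\section{Mathematical analysis}\label{sec:analysis}
Until Section~\ref{sec:tau} the parameter $\tau$ is fixed. We use $t/\sqrt\tau$ as time variable and $\sqrt\tau\psi$ as unknown. Then \eqref{first} and \eqref{xi} hold with $\tau=1$ and with the damping term $\psi$ replaced by $\gamma\psi$, where $\gamma=\tau^{-1/2}$.

\subsection{Existence of variational solutions}
We prepare the proofs of Theorems~\ref{thm:ex} and~\ref{thm:dq} together. Let $\eps_n\to0$ and consider one of two cases:
\begin{enumerate}[label=(\alph*)]
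\item $\theta_n=1$ for all $n$. We then put $F_\infty=F_0$.
\item $\theta_n\in(0,1]$, $\theta_n\to0$, and $F_0$ is bounded on $\K$. Then $\K$ is closed, and we put $F_\infty=\mathbb I_\K$.
\end{enumerate}

\subsubsection{Approximation scheme}
The Moreau--Yosida regularization
\[
F^n(y)=\min_{p\in\K}\Big\{\frac{|y-p|^2}{2\eps_n}+\theta_nF_0(p)\Big\}
\]
is convex, has a Lipschitz continuous gradient and satisfies $0\le F^n\le\theta_nF_0$. A Galerkin scheme based on the Neumann eigenfunctions gives weak solutions $\phi_n,\psi_n\in L^\infty(0,T;H^1(\Omega))\cap C([0,T];L^2(\Omega))$ of
\begin{equation}\label{app}
\pd_t\phi_n+\Delta\psi_n=0,\qquad \pd_t\psi_n-\Delta\phi_n+\xi_n=g_n:=-\gamma\psi_n-F_1'(\phi_n),
\end{equation}
where $\xi_n=(F^n)'(\phi_n)$, with Neumann conditions and data $(\phi_0,\psi_0)$. They satisfy the energy inequality with $F^n$ in place of $F_0$ for every $t$, and $\langle\phi_n\rangle_\Omega=\langle\phi_0\rangle_\Omega$.

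Let $p_n\in\K$ be the minimizer in the definition of $F^n(\phi_n)$. Then $\phi_n-p_n=\eps_n\xi_n$, and for all $y\in\K$
\begin{equation}\label{conv}
\xi_n\cdot(p_n-y)\ge\theta_n\big(F_0(p_n)-F_0(y)\big),\qquad
F^n(\phi_n)=\tfrac12\xi_n\cdot(\phi_n-p_n)+\theta_nF_0(p_n).
\end{equation}
Recall that $F_0$ is bounded on compact subsets of the interior of $\K$. We choose $y=\langle\phi_0\rangle_\Omega+\varrho\,\xi_n/|\xi_n|$ with a small fixed $\varrho>0$, and then $y=p_n+\varsigma(\langle\phi_0\rangle_\Omega-p_n)$ with small $\varsigma>0$. This gives, for every $\eta>0$,
\begin{equation}\label{MZ}
|\xi_n|\le C\,\xi_n\cdot(\phi_n-\langle\phi_0\rangle_\Omega)+C,\qquad \theta_nF_0(p_n)\le\eta|\xi_n|+C_\eta.
\end{equation}

\subsubsection{Uniform estimates}
The energy inequality bounds $\|\phi_n\|_{H^1}$, $\|\nabla\psi_n\|$ and $\|F^n(\phi_n)\|_1$ uniformly in $t$ and $n$. As in \cite{GLNS}, we test the second equation of \eqref{app} with $\tilde\phi_n=\phi_n-\langle\phi_0\rangle_\Omega$ and obtain
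\[
\int_Q\xi_n\cdot\tilde\phi_n=-\big[(\psi_n,\tilde\phi_n)\big]_0^T+\int_0^T\|\nabla\psi_n\|^2-\|\nabla\phi_n\|^2+(g_n,\tilde\phi_n)\,dt\le C.
\]
The mean of $\psi_n$ does not enter here, because $\tilde\phi_n$ has zero mean. By \eqref{MZ}, $\xi_n$ is bounded in $L^1(Q)$. Testing with constants now bounds the mean of $\psi_n$. Since $\xi_n\cdot\phi_n=\xi_n\cdot p_n+\eps_n|\xi_n|^2$, we arrive at
\begin{equation}\label{unif}
\sup_t\Big(\|\phi_n\|_{H^1}+\|\psi_n\|_{H^1}+\sqrt{\eps_n}\|\xi_n\|+\|F^n(\phi_n)\|_1\Big)+\int_Q|\xi_n|+|\xi_n\cdot\phi_n|\le C.
\end{equation}
Consequently $\pd_t\phi_n$ is bounded in $L^\infty(0,T;H^1(\Omega)^*)$, and $\pd_t\psi_n$ is bounded in $L^1(0,T;H^2(\Omega)^*)$.

\subsubsection{Passing to the limit}
By the Aubin--Lions--Simon lemma \cite{Simon}, along a subsequence,
\[
\phi_n\to\phi,\ \ p_n\to\phi\ \text{ in }C([0,T];L^2(\Omega)),\qquad \psi_n\to\psi\ \text{ in }L^2(Q).
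\]
These convergences also hold a.e.\ in $Q$, and $(\phi_n,\psi_n)$ converges weakly* in $L^\infty(0,T;H^1(\Omega))$. Lower semicontinuity gives (i), (ii) and (iv) of Definition~\ref{def:var} for the potential $F_\infty$. Moreover, $\phi(t)$ is bounded in $H^1(\Omega)$ for every $t$. From \eqref{app} we see that $\int_Q\xi_n\cdot\varphi\to\langle\xi,\varphi\rangle$ for $\varphi\in\V_T$, with $\xi$ as in \eqref{xi}. By \eqref{unif}, $\xi$ is a finite measure on $Q$.

We also have
\begin{equation}\label{Fconv}
\theta_nF_0(p_n)\to F_\infty(\phi)\quad\text{in }L^1(Q).
\end{equation}
This is clear in case (b). In case (a), $\liminf F_0(p_n)\ge F_0(\phi)$ a.e., while $F_0(p_n)-F_0(\phi)\le|\xi_n||p_n-\phi|$, and the right-hand side tends to zero in measure. The second inequality in \eqref{MZ} gives equi-integrability, so Vitali's theorem applies.

Since $\K$ is bounded, we may assume that
\[
\xi_n\cdot(p_n-\phi)\rightharpoonup\pi\quad\text{weakly* as measures on }\overline Q.
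\]
By \eqref{conv} and \eqref{Fconv}, $\pi\ge0$. For $\zeta$ as in Definition~\ref{def:var}, we write $\zeta-\phi=(\zeta-p_n)+(p_n-\phi)$ and use \eqref{conv} to find
\begin{equation}\label{VIdefect}
\langle\xi,\zeta-\phi\rangle\le\int_QF_\infty(\zeta)-F_\infty(\phi)\,dx\,dt+\pi(\overline Q).
\end{equation}
It remains to prove that $\pi=0$.

Let $0\le\chi\in C^1([0,T])$. Testing \eqref{app} with $\chi(\phi_n-\phi)$ gives
\[
\int_Q\chi\,\xi_n\cdot(p_n-\phi)\le\int_Q\chi\,\xi_n\cdot(\phi_n-\phi)\le C\int_0^T\chi\,dt+o(1),
\]
because the terms containing $\chi'$ or $\chi(T)$ tend to zero. Hence $\pi$ does not charge $\{0,T\}\times\overline\Omega$. The sets $Q$ and $\Sigma$ are treated in Section~\ref{sec:defect}.

\subsection{Momentum balance and the pressure estimate}

\begin{lem}\label{lem:mom}
Let $D=\Omega$ or $D=\R^2$, and let $w=(u,v)$ belong to $L^\infty(0,T;H^1(D))$ and to $C([0,T];L^2(D))$. Suppose that $\pd_tu+\Delta v=\alpha$ and $\pd_tv-\Delta u=\beta$ weakly, with Neumann conditions if $D=\Omega$, where $\alpha,\beta\in L^2((0,T)\times D)$. Let $X$ be a smooth vector field that is bounded together with its derivatives and vanishes on $\pd D$. Put $\A u=\sum_iX_i\pd_iu+\frac12(\dv X)u$. Then $t\mapsto(v,\A u)$ is absolutely continuous, and
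\begin{equation}\label{mom}
\frac d{dt}(v,\A u)=-\int_D\nabla X:\St(w)-\frac12\int_D\nabla\dv X\cdot(w\cdot\nabla w)+(\beta,\A u)-(\alpha,\A v).
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $w$ is smooth in space. The operator $\A$ is skew-symmetric, so the derivative equals $(\Delta u+\beta,\A u)+(\Delta v-\alpha,\A v)$. Since $\int_D\dv(X|\nabla u|^2)=0$,
\[
(\Delta u,\A u)=-(\nabla u,\nabla\A u)=-\int_D\nabla X:\St(u)-\frac12\int_D\nabla\dv X\cdot(u\cdot\nabla u).
\]
The same holds for $v$. In general, we apply this to $e^{\varsigma\Delta}w$, integrate in time and let $\varsigma\to0$, using that $w(t)\in H^1(D)$ for every $t$.
\end{proof}

The next result does not use convexity. Its hypotheses will be checked for a localization of \eqref{app}.

\begin{prop}[Pressure estimate]\label{prop:key}
Let $\eps_n\to0$. Let $\phi_n,\psi_n\in C(\R;L^2(\R^2))$ and $\xi_n,f_n,g_n,H_n,r_n$ be functions on $\R\times\R^2$ that vanish for $t\notin[0,T]$ and satisfy
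\begin{equation}\label{abs}
\pd_t\phi_n+\Delta\psi_n=f_n,\qquad \pd_t\psi_n-\Delta\phi_n+\xi_n=g_n,\qquad \xi_n\cdot\nabla\phi_n=\nabla H_n+r_n.
\end{equation}
Suppose that for some $M$ and all $n$, $t$ and $s>0$,
\begin{gather*}
\|\phi_n(t)\|_{H^1}+\|\psi_n(t)\|_{H^1}+\|f_n(t)\|+\|g_n(t)\|+\sqrt{\eps_n}\|\xi_n(t)\|\le M,\\
\iint|\xi_n|+|\xi_n\cdot\phi_n|+|H_n|+|r_n|\le M,\qquad \|G_s*\phi_n(t)\|_\infty\le M\big(1+\sqrt{\eps_n/s}\big).
\end{gather*}
Then, along a subsequence, and with $s_j=2^{-j}$ and $H_n^-=\max(-H_n,0)$,
\[
\limsup_{j\to\infty}\,\limsup_{n\to\infty}\iint\tfrac12\xi_n\cdot(\phi_n-G_{2s_j}*\phi_n)-H_n\ \le\ \limsup_{n\to\infty}\iint H_n^-.
\]
\end{prop}

\begin{proof}
We usually omit the index $n$ and write $U=(\phi,\psi)$. The constants $C$ depend only on $M$, $T$ and $m$. The constants $C_\eta$ may also depend on the parameter $\eta$ introduced below.

\smallskip\noindent\emph{Step 1: Choice of time intervals.}
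Let $\mathcal M$ be the Hardy--Littlewood maximal operator in space, and set
\[
z=(\mathcal M|\nabla U|)^2+|\xi|+|\xi\cdot\phi|+|H|+|r|,\qquad \Lambda(t)=t+\int_{-\infty}^t\|z(t')\|_1\,dt'.
\]
Then $\iint z\le C$, and $\Lambda$ is a homeomorphism of $\R$. We measure time by $\Lambda$, so that impacts are spread over many intervals. The energy at frequencies near $s_k^{-1/2}$ is
\[
E_k(t)=\int_{\R^2}\min\Big\{\sqrt{s_k}|\lambda|,\frac1{\sqrt{s_k}|\lambda|}\Big\}|\lambda|^2|\widehat U(t,\lambda)|^2\,d\lambda,\qquad k\ge0.
\]
We have $\sum_kE_k(t)\le C$, so the numbers $e^n_k=\int E_k\,d\Lambda$ satisfy $\sum_ke_k^n\le C$. We choose the subsequence so that $e^n_k\to e_k$ for each $k$. Then $\sum_ke_k\le C$.

Fix $\eta,\kappa\in(0,1)$ and an integer $K$ with $2^{-K}\le\kappa^4e^{-1/\kappa}$. Let $j$ be so large that $2^K\sum_{k>j}e_k<1$. Define $k_*$ by $\eta^2\eps_n\le s_{k_*}<2\eta^2\eps_n$. Let $n$ be so large that $k_*>j+K$ and $2^K\sum_{k=j+1}^{j+K}e^n_k\le1$.

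For $k\ge j$ put $\delta_k=\min\{s_k,s_{j+K}\}$ and $\mathcal T_k=\Lambda^{-1}(a+\delta_k\mathbb Z)$. The average of $\sum_{t\in\mathcal T_k}E_k(t)$ over $a\in(0,1)$ equals $e^n_k/\delta_k$. We can therefore fix $a$ such that
\begin{equation}\label{grid}
\sum_{k>j}\sum_{t\in\mathcal T_k}s_kE_k(t)\le\sum_{k>j}\frac{s_k}{\delta_k}e^n_k\le C.
\end{equation}
Let $\mathcal P_k$ be the family of intervals between consecutive points of $\mathcal T_k$ that meet $[0,T]$. It has at most $C/\delta_k$ members, and each of them satisfies
\begin{equation}\label{slab}
|I|+\int_I\|z\|_1\,dt=\delta_k\le s_k.
\end{equation}
For $k>j$, every $I=[t_0,t_1)\in\mathcal P_k$ lies in a parent interval $\hat I\in\mathcal P_{k-1}$, whose left endpoint we call $\hat t$. A parent has at most two children. By \eqref{grid}, the numbers
\[
\E_I=s_k\big(E_k(t_0)+E_k(t_1)+E_k(\hat t)\big)+\int_{\hat I}E_k\,d\Lambda+s_k\delta_k
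\]
satisfy
\begin{equation}\label{sumE}
\sum_I\E_I\le C.
\end{equation}
Here and below, $\sum_I$ runs over $j<k\le k_*$ and $I\in\mathcal P_k$.

\smallskip\noindent\emph{Step 2: Averaged quantities.}
Fix $k$ and $I\in\mathcal P_k$, and let $s\in[s_k,2s_k]$. With $\sigma=s_k/4$, we write $h^\flat=G_\sigma*h$ and $h^\sharp=h-h^\flat$ for any function $h$. Put $w=(u,v)=U^\sharp$ and $\mm=\frac12(v\cdot\nabla u-u\cdot\nabla v)$. At every time,
\begin{gather}
s^{-1}\|w\|^2+s\|\nabla^2U^\flat\|^2+s\|\nabla U^\flat\|_\infty^2+s^{1/2}\|\nabla U^\flat\|_4^2\le CE_k,\label{E1}\\
|\nabla U|+|\nabla U^\flat|+s^{1/2}|\nabla^2U^\flat|+s^{-1/2}|w|\le Cz^{1/2},\label{E2}\\
\|\mm^\flat\|_1\le Cs^{1/2}E_k.\label{E3}
\end{gather}
Estimate \eqref{E1} follows from Plancherel's theorem, the Cauchy--Schwarz inequality in $\lambda$ and the embedding $\dot H^{1/2}(\R^2)\subset L^4(\R^2)$. Estimate \eqref{E2} follows from the maximal function bound for convolutions, since $w=-\int_0^\sigma\sum_i\pd_iG_{\sigma'}*\pd_iU\,d\sigma'$.

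To prove \eqref{E3}, let $\|h\|_\infty\le1$ and $[u]_\nu^2=\int(s^{-1}+|\lambda|^2)^\nu|\widehat u|^2\,d\lambda$. The form $\int h^\flat v\cdot\pd_iu$ is bounded by $C[v]_0[u]_1$. After an integration by parts it is also bounded by $C[v]_1[u]_0$. By interpolation it is bounded by $C[v]_{1/2}[u]_{1/2}\le Cs^{1/2}E_k$, and \eqref{E3} follows by duality.

Let $q_I=s_k^{1/2}\big(|\mm^\flat(t_0)|+|\mm^\flat(t_1)|\big)$, and define the following functions of $(s,x)$:
\begin{align*}
Z^0&=G_s*\int_Iz\,dt, & Z&=Z^0+G_s*q_I, & S&=G_s*\int_I\St(U)\,dt,\\
\Xi&=G_s*\int_I\xi\,dt, & J&=G_s*\int_I(\tfrac12\xi\cdot\phi-H)\,dt, & V&=(S,J,\Xi).
\end{align*}
They solve the heat equation in $(s,x)$, and $|V|\le CZ^0$. Either $Z\equiv0$, and then $I$ contributes nothing below, or $Z>0$ everywhere. In the second case $A=V/Z$ is bounded. By \eqref{E3} and \eqref{slab},
\begin{equation}\label{mass}
\|q_I\|_1\le C\E_I,\qquad \|Z\|_1\le Cs_k.
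\end{equation}
The reference state and the pressure are
\[
c=G_s*\Big(\phi(t_0)+\frac{s-s_k}{s_k}\big(\phi(\hat t)-\phi(t_0)\big)\Big),\qquad P=J-\tfrac12\Xi\cdot c.
\]
Since $s\ge\eta^2\eps_n$, we have $|c|\le C_\eta$. At $s=2s_k$ the function $c$ is the same for all children of $\hat I$, and it equals the reference state of $\hat I$. Hence
\begin{equation}\label{add}
\text{at $s=s_{k-1}$, the values of $Z^0$, $V$ and $P$ for $\hat I$ are the sums of those for its children.}
\end{equation}
For $I\in\mathcal P_j$ we use these quantities only at $s=s_j$, where $c=G_{s_j}*\phi(t_0)$.

By \eqref{abs},
\[
(\pd_s-\Delta)c=\Delta b-\tilde f,\qquad (b,\tilde f)=s_k^{-1}G_s*\int_{\hat t}^{t_0}(\psi,f)\,dt.
\]
Here $\|\tilde f\|_\infty\le Cs^{-1/2}$, and \eqref{E1} gives
\[
\|(\nabla c,\nabla b)\|_\infty^2\le Cs_k^{-2}\E_I,\qquad \|(\nabla c,\nabla b)\|_4^2\le Cs_k^{-3/2}\E_I.
\]
We write $\iint_I$ for the integral over $(s,x)\in[s_k,2s_k]\times\R^2$. Using \eqref{mass}, and the inequality $Z\le\kappa^2Z^{1/2}$ on $\{Z\le\kappa^4\}$, we obtain
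\begin{equation}\label{cb}
\iint_IZ|(\nabla c,\nabla b)|^2\le C\E_I,\qquad \iint_I1_{\{Z\le\kappa^4\}}Z|(\nabla c,\nabla b)|^2\le C\kappa^2\E_I.
\end{equation}

\smallskip\noindent\emph{Step 3: Balance of stresses.}
We claim that $R=\dv S+\nabla J-\frac12c\cdot\nabla\Xi$ satisfies
\begin{equation}\label{R}
\int_{\R^2}\frac{|R|^2}Z\,dx\le Cs_k^{-1}\E_I\qquad\text{for all }s\in[s_k,2s_k].
\end{equation}
Apply Lemma~\ref{lem:mom} to $w$, with $\alpha=f^\sharp$ and $\beta=-\xi+\xi^\flat+g^\sharp$, and note that $(v,\A u)=\int X\cdot\mm$. Since $\xi\cdot\nabla u=\nabla H+r-\xi\cdot\nabla\phi^\flat$, we obtain in the sense of distributions
\[
\dv\St(w)+\nabla\big(\tfrac12\xi\cdot u-H\big)=\pd_t\mm+\rho_1+\rho_2,
\]
where
\begin{align*}
\rho_1&=\tfrac12\Delta(w\cdot\nabla w)+r-g^\sharp\cdot\nabla u+f^\sharp\cdot\nabla v+\tfrac12\nabla(g^\sharp\cdot u-f^\sharp\cdot v),\\
\rho_2&=-\xi\cdot\nabla\phi^\flat+u\cdot\nabla\xi^\flat-\tfrac12\nabla(\xi^\flat\cdot u).
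\end{align*}
Thus $R=R_0+R_1+R_2$, with $R_0=G_s*(\mm(t_1)-\mm(t_0))$ and
\begin{align*}
R_1&=G_s*\int_I\rho_1+\dv\big(\St(U)-\St(w)\big)\,dt,\\
R_2(x)&=G_s*\int_I\rho_2\,dt+\frac12\int_I\int_{\R^2}\nabla G_s(x-y)\,\xi(t,y)\cdot\big(\phi^\flat(t,y)-c(x)\big)\,dy\,dt.
\end{align*}

First, $|R_0|\le s_k^{-1/2}G_{s-\sigma}*q_I\le Cs_k^{-1/2}G_s*q_I$. Hence $|R_0|^2/Z\le Cs_k^{-1}G_s*q_I$, and \eqref{R} for $R_0$ follows from \eqref{mass}.

For the other two terms we show that
\begin{equation}\label{Ri}
|R_i|\le C\,G_{3s/2}*\int_Iz^{1/2}h_i\,dt\qquad\text{with}\qquad\int_I\|h_i\|^2\,dt\le Cs_k^{-1}\E_I.
\end{equation}
This suffices. Indeed $G_{3s/2}^2\le CG_sG_{3s}$, so the Cauchy--Schwarz inequality gives $|R_i|^2\le CZ\,G_{3s}*\int_Ih_i^2\,dt$.

In $R_1$ we use the identity
\[
\big(\St(U)-\St(w)\big)_{il}=\pd_iU^\flat\cdot\pd_lU^\flat+\pd_i(w\cdot\pd_lU^\flat)+\pd_l(w\cdot\pd_iU^\flat)-2w\cdot\pd_i\pd_lU^\flat.
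\]
We expand the divergence of the first summand by the product rule. All other outer derivatives, including those in $\rho_1$, are placed on $G_s$, for which $|\nabla^lG_s|\le Cs^{-l/2}G_{9s/8}$. By \eqref{E2} we obtain the pointwise bound in \eqref{Ri} with
\[
h_1=s^{-1}|w|+|\nabla^2U^\flat|+|f^\sharp|+|g^\sharp|+|r|^{1/2}.
\]
The integral bound follows from \eqref{E1} and \eqref{slab}.

In $R_2$ we use $G_\sigma+s^{1/2}|\nabla G_\sigma|\le CG_{3s/8}$ and
\[
\|G_{9s/8}(x-\cdot)\,G_{3s/8}(\cdot-y)\|=Cs^{-1/2}G_{3s/2}(x-y).
\]
At each time, the two terms containing $\xi^\flat$ are therefore bounded by $Cs^{-1}\|u\|\,G_{3s/2}*|\xi|$. In the last term of $R_2$ we estimate
\[
|\phi^\flat(t,y)-c(x)|\le|x-y|\,\|\nabla\phi^\flat(t)\|_\infty+\|\phi^\flat(t)-c\|_\infty.
\]
This gives the pointwise bound in \eqref{Ri} with $h_2=|\xi|^{1/2}\omega(t)$, where
\[
\omega(t)=\|\nabla\phi^\flat(t)\|_\infty+s^{-1}\|u(t)\|+s^{-1/2}\|\phi^\flat(t)-c\|_\infty.
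\]
By \eqref{abs} and \eqref{E1}, $\|G_s*\pd_t\phi\|_\infty\le Cs^{-1}E_k^{1/2}+Cs^{-1/2}$. Moreover,
\[
\|\phi^\flat(t)-c\|_\infty\le Cs^{1/2}\|\nabla\phi^\flat(t)\|_\infty+\int_{\hat I}\|G_s*\pd_t\phi\|_\infty\,dt'.
\]
Since $|\hat I|\le2s$, it follows that
\[
\omega(t)^2\le Cs^{-1}\Big(E_k(t)+s^{-1}\int_{\hat I}E_k\,dt'+s\Big).
\]
We multiply by $\|\xi(t)\|_1$ and integrate over $I$. As $\|\xi\|_1\,dt\le d\Lambda$, \eqref{slab} gives the integral bound for $h_2$. This proves \eqref{R}.

\smallskip\noindent\emph{Step 4: A square function bound.}
A direct calculation gives $(\pd_s-\Delta)(|V|^2/Z)=-2Z|\nabla A|^2$. The function $|V|^2/Z$ is subadditive in $(Z,V)$ and decreasing in $Z$. Its $Z$-derivative is bounded where $|V|\le CZ$. Put
\[
\mathcal X_k=\sum_{I\in\mathcal P_k}\int_{\R^2}\frac{|V|^2}{Z^0}\,dx\,\Big|_{s=s_k},
\]
with $0/0=0$, so that $0\le\mathcal X_k\le C$. We use \eqref{add}, replace $Z^0$ by $Z$ at $s=2s_k$, follow the heat flow down to $s=s_k$, and return to $Z^0$. This yields
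\[
\mathcal X_{k-1}\le\mathcal X_k+\sum_{I\in\mathcal P_k}\Big(C\|q_I\|_1-2\iint_IZ|\nabla A|^2\Big).
\]
Summing over $k$ and using \eqref{sumE} and \eqref{mass}, we find $\sum_I\iint_IZ|\nabla A|^2\le C$.

Next we insert $V=ZA$ into the definition of $R$ and obtain
\[
\big|R-(S+P\,\mathrm{Id})\nabla\ln Z\big|\le C_\eta Z|\nabla A|.
\]
The matrix $S$ is positive semidefinite. On the set $\{P>\eta Z\}$ it follows that
\[
\eta Z|\nabla\ln Z|\le|R|+C_\eta Z|\nabla A|.
\]
Together with \eqref{sumE}, \eqref{cb} and \eqref{R}, this shows
\begin{equation}\label{fisher}
\sum_I\iint_I\D\le C_\eta,\qquad \D:=Z\Big(|\nabla A|^2+|(\nabla c,\nabla b)|^2+1_{\{P>\eta Z\}}|\nabla\ln Z|^2\Big).
\end{equation}

\smallskip\noindent\emph{Step 5: Transport of the pressure across the scales.}
Let $\Gamma$ be smooth and convex, with $\Gamma(Y)=0$ for $Y\le\eta$ and $\Gamma(Y)=Y-2\eta$ for $Y\ge3\eta$. Then
\[
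Y-2\eta\le\Gamma(Y)\le\max(Y,0),\qquad 0\le Y\Gamma'(Y)-\Gamma(Y)\le2\eta.
\]
Let $\Theta$ be a smooth nonincreasing function of $\kappa\ln Z$, with $\Theta=1$ for $Z\le\kappa^4e^{-1/\kappa}$ and $\Theta=0$ for $Z\ge\kappa^4$, such that $|Z\Theta'(Z)|+|Z^2\Theta''(Z)|\le C\kappa$. Define
\[
B(Z,P)=\Theta(Z)\,Z\,\Gamma(P/Z),\qquad B(0,0)=0.
\]
This function is subadditive, because $Z\Gamma(P/Z)$ is subadditive and $\Theta$ is nonincreasing. In the relevant range $|P|\le C_\eta Z$ it satisfies $-2\eta-C_\eta\kappa\le B_Z\le0$.

The pressure solves
\[
(\pd_s-\Delta)P=\nabla\Xi:\nabla c-\tfrac12\Xi\cdot\Delta b+\tfrac12\Xi\cdot\tilde f.
\]
With $Y=P/Z$, an integration by parts therefore gives
\begin{align*}
\frac d{ds}\int B(Z,P)={}&-\int\Theta Z\Gamma''|\nabla Y|^2+2\Theta'\nabla Z\cdot(\Gamma\nabla Z+Z\Gamma'\nabla Y)+\Theta''Z\Gamma|\nabla Z|^2\\
&+\int B_P\nabla\Xi:\nabla c+\tfrac12\nabla(B_P\Xi):\nabla b+\tfrac12B_P\,\Xi\cdot\tilde f,
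\end{align*}
where $B_P=\Theta\Gamma'\in[0,1]$. All integrands vanish outside $\{Y>\eta,\ Z\le\kappa^4\}$, and $|\nabla Y|\le C_\eta(|\nabla A|+|\nabla c|)$. Since $\Gamma''\ge0$, the first line is at most $C_\eta\kappa\int\D$. In the second line,
\[
|B_P\nabla\Xi|+|\nabla(B_P\Xi)|\le C_\eta1_{\{Z\le\kappa^4\}}(Z\D)^{1/2},\qquad \int|\Xi||\tilde f|\le C\delta_ks_k^{-1/2}.
\]
Young's inequality now yields
\[
\frac d{ds}\int B(Z,P)\le C_\eta\int\Big(\kappa\D+\kappa^{-1}1_{\{Z\le\kappa^4\}}Z|(\nabla c,\nabla b)|^2\Big)+C\delta_ks_k^{-1/2}.
\]
Put $\mathcal Y_k=\sum_{I\in\mathcal P_k}\int B(Z^0,P)\,dx\,|_{s=s_k}$. We telescope as in Step~4. Replacing $Z^0$ by $Z$ at $s=2s_k$ costs at most $(2\eta+C_\eta\kappa)\|q_I\|_1$, and returning to $Z^0$ at $s=s_k$ increases $B$. From \eqref{sumE}, \eqref{mass}, \eqref{cb} and \eqref{fisher} we conclude that
\begin{equation}\label{tele}
\mathcal Y_j\le\mathcal Y_{k_*}+C\eta+C_\eta\kappa+Cs_j^{1/2}.
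\end{equation}

\smallskip\noindent\emph{Step 6: The two extreme scales.}
For $I\in\mathcal P_{k_*}$ and $s=s_{k_*}$ we have $c=G_s*\phi(t_0)$ and
\[
P(x)=\int_I\int G_s(x-y)\Big(\tfrac12\xi(t,y)\cdot\big(\phi(t,y)-c(x)\big)-H(t,y)\Big)\,dy\,dt.
\]
The bounds on $\|\nabla\phi\|$ and $\|\pd_t\phi\|_{H^{-1}}$, together with $|I|\le s$, imply
\[
\iint G_s(x-y)|\phi(t,y)-c(x)|^2\,dx\,dy\le Cs\qquad\text{for }t\in I.
\]
Since $B\le\max(P,0)$ and $\|\xi(t)\|\le M\eps_n^{-1/2}$, it follows that
\[
\mathcal Y_{k_*}\le\iint H^-+C\sqrt{s_{k_*}/\eps_n}\le\iint H^-+C\eta.
\]

For $I\in\mathcal P_j$ and $s=s_j$, \eqref{slab} gives $Z^0\le\delta_j/(4\pi s_j)\le2^{-K}$. Hence $\Theta(Z^0)=1$ and $B(Z^0,P)\ge P-2\eta Z^0$. Furthermore,
\[
\int P\,dx=\int_I\int\tfrac12\xi\cdot\big(\phi-G_{2s_j}*\phi(t_0)\big)-H\,dx\,dt,
\]
and $\|G_{2s_j}*(\phi(t)-\phi(t_0))\|_\infty\le C\delta_j/s_j\le C\kappa$ for $t\in I$. Inserting these facts into \eqref{tele}, we arrive at
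\[
\iint\tfrac12\xi\cdot(\phi-G_{2s_j}*\phi)-H\le\iint H^-+C\eta+C_\eta\kappa+Cs_j^{1/2}.
\]
The assertion follows by letting $n\to\infty$, $j\to\infty$, $\kappa\to0$ and $\eta\to0$, in this order.
\end{proof}

\begin{remark}
The restriction to two dimensions enters through the bounds \eqref{E1} and through the estimate $Z^0\le2^{-K}$ at the largest scale. Both fail in three dimensions, and we do not know whether Theorem~\ref{thm:ex} holds there.
\end{remark}

\subsection{Absence of the defect}\label{sec:defect}
We return to the solutions of \eqref{app}.

\subsubsection{Interior}
Let $\chi\in C_c^\infty(Q)$ with $|\chi|\le1$, and let $\Phi\in C^1(\overline Q)$. We apply Proposition~\ref{prop:key} to $\chi\phi_n$, $\chi\psi_n$ and $\chi\xi_n$, extended by zero, with
\[
H_n=\chi^2\big(F^n(\phi_n)-\Phi\big),\qquad r_n=\chi\nabla\chi\,\big(\xi_n\cdot\phi_n-2F^n(\phi_n)\big)+\nabla(\chi^2\Phi).
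\]
The equations \eqref{abs} hold with right-hand sides that are bounded in $L^\infty(\R;L^2(\R^2))$. The bound on $G_s*(\chi\phi_n)$ follows from $\phi_n=p_n+\eps_n\xi_n$, because $p_n$ is bounded and $\|G_s*(\eps_n\chi\xi_n)\|_\infty\le C\sqrt{\eps_n/s}$. The remaining hypotheses follow from \eqref{unif}.

By \eqref{conv}, $H_n^-\le|\theta_nF_0(p_n)-\Phi|$, and the integrand in the conclusion of the proposition equals
\[
\tfrac12\chi^2\xi_n\cdot(p_n-\phi)+\tfrac12\xi_n\cdot\big(\chi^2\phi-\chi G_{2s_j}*(\chi\phi_n)\big)+\chi^2\big(\Phi-\theta_nF_0(p_n)\big).
\]
For fixed $j$, the functions $G_{2s_j}*(\chi\phi_n)$ converge uniformly. The integral of the middle term therefore tends to $\frac12\langle\xi,\chi^2\phi-\chi G_{2s_j}*(\chi\phi)\rangle$. This tends to zero as $j\to\infty$, since the test function tends to zero in $\V_T$. With \eqref{Fconv} we obtain
\[
\frac12\int\chi^2\,d\pi\le2\int_Q|F_\infty(\phi)-\Phi|.
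\]
As $\Phi$ and $\chi$ are arbitrary, $\pi(Q)=0$.

\subsubsection{Lateral boundary}
For small $\rho>0$ we now write $y^\flat=e^{\rho^2\Delta}y$ for the Neumann heat semigroup, and $y^\sharp=y-y^\flat$. Put $w_n=(u_n,v_n)=(\phi_n^\sharp,\psi_n^\sharp)$ and $w=(u,v)=(\phi^\sharp,\psi^\sharp)$. The spectral theorem and Agmon's inequality give $\|y^\flat\|_\infty\le C\rho^{-1}\|y\|$. They also show that, for $y\in H^1(\Omega)$,
\[
a_\rho(y):=\rho^{-1}\|y^\sharp\|+\|\nabla y^\sharp\|+\rho\|\nabla y^\flat\|_\infty\le C\|y\|_{H^1},\qquad a_\rho(y)\to0\ \text{ as }\rho\to0.
\]
Let $d=\dist(\cdot,\pd\Omega)$, and let $\nu$ be a smooth vector field that equals $\nabla d$ near $\pd\Omega$. Let $h$ be smooth and nondecreasing, with $h(t)=t$ near $0$ and $h$ constant on $[1,\infty)$. The field $X=\rho\,h(d/\rho)\nu$ vanishes on $\pd\Omega$. With $\omega=\dv X$,
\[
|X|\le C\rho,\quad \nabla X=h'(d/\rho)\,\nu\otimes\nu+O(\rho),\quad \omega=h'(d/\rho)+O(\rho),\quad |\nabla\omega|\le C/\rho.
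\]
We apply Lemma~\ref{lem:mom} to $w_n$, with $\alpha=0$ and $\beta=-\xi_n+\xi_n^\flat+g_n^\sharp$. The chain rule and \eqref{conv} give
\[
-(\xi_n,\A u_n)=\int_\Omega\omega\,\theta_nF_0(p_n)-\tfrac12\omega\,\xi_n\cdot(p_n-\phi_n^\flat)+\xi_n\cdot\sum_iX_i\pd_i\phi_n^\flat\,dx.
\]
We insert $p_n-\phi_n^\flat=(p_n-\phi)+u-(\phi_n-\phi)^\flat$ and multiply \eqref{mom} by a function $0\le\chi\in C_c^\infty(0,T)$. The result is
\begin{equation}\label{bd}
\int_Q\chi\Big(\nabla X:\St(w_n)+\tfrac12\omega\,\xi_n\cdot(p_n-\phi)\Big)=L_1+L_2+L_3,
\end{equation}
where
\begin{align*}
L_1&=\int_0^T\chi'(v_n,\A u_n)+\chi(g_n^\sharp,\A u_n)\,dt+\int_Q\chi\Big(\omega\,\theta_nF_0(p_n)-\tfrac12\nabla\omega\cdot(w_n\cdot\nabla w_n)\Big),\\
L_2&=\int_Q\chi\,\xi_n\cdot W_n,\qquad W_n=\sum_iX_i\pd_i\phi_n^\flat+(\A u_n)^\flat+\tfrac12\omega(\phi_n-\phi)^\flat-\tfrac12(\omega u)^\flat,\\
L_3&=-\frac12\int_Q\chi\,\xi_n^\sharp\cdot\omega u.
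\end{align*}
We let first $n\to\infty$ and then $\rho\to0$.

We have $\|\A u_n\|\le C\rho$. Moreover, $w_n\to w$ strongly in $L^2(Q)$ and $\nabla w_n\rightharpoonup\nabla w$ weakly. With \eqref{Fconv} this gives
\[
\limsup_n|L_1|\le C\rho+C\int_Q|\omega|F_\infty(\phi)+C\int_0^Ta_\rho(\phi)+a_\rho(\psi)\,dt.
\]

Since $\phi_n\to\phi$ in $C([0,T];L^2(\Omega))$, the functions $W_n$ converge uniformly on $\overline Q$. Their continuous limit $W$ satisfies $\|W(t)\|_\infty\le Ca_\rho(\phi(t))$ for every $t$. Along a subsequence, the measures $\|\xi_n(t)\|_1\,dt$ converge weakly* to a finite measure $\vartheta$ on $[0,T]$. Hence
\[
\limsup_n|L_2|\le C\int_{[0,T]}a_\rho(\phi(t))\,d\vartheta(t).
\]

Finally, we test the identity $\xi_n^\sharp=\Delta u_n-\pd_tv_n+g_n^\sharp$ with $\chi\omega u\in\V_T$. Using $\langle\pd_tu,\cdot\rangle=(\nabla v,\nabla\,\cdot)$, we find
\[
-2L_3=\int_0^T\chi'(v_n,\omega u)+\chi\Big((\nabla v,\nabla(\omega v_n))-(\nabla u_n,\nabla(\omega u))+(g_n^\sharp,\omega u)\Big)\,dt.
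\]
Therefore $\limsup_n|L_3|\le C\int_0^Ta_\rho(\phi)+a_\rho(\psi)\,dt$.

All three bounds tend to zero with $\rho$ by dominated convergence. For the second one we use that $\phi(t)$ is bounded in $H^1(\Omega)$ for every $t$. On the left of \eqref{bd} we have $\nabla X:\St(w_n)\ge-C\rho|\nabla w_n|^2$, and $\omega$ converges boundedly to the characteristic function of $\pd\Omega$. Thus $\int_\Sigma\chi\,d\pi\le0$, and so $\pi(\Sigma)=0$.

We have shown that $\pi=0$. By \eqref{VIdefect}, the limit $(\phi,\psi)$ is a variational solution with the potential $F_\infty$. In case (a) this proves Theorem~\ref{thm:ex}.\qed

\subsection{Deep quench limit}
Each pair $(\phi_{\theta_n},\psi_{\theta_n})$ in Theorem~\ref{thm:dq} is a limit of solutions of \eqref{app} with the potential $\theta_nF_{\log}$. We can therefore choose $\eps_n\le1/n$ such that the corresponding solution $(\phi_n,\psi_n)$ of \eqref{app} lies within distance $1/n$ of this pair in $C([0,T];L^2(\Omega))\times L^2(Q)$. Since $F_{\log}$ is bounded on $\K$, case (b) applies to $(\phi_n,\psi_n)$. Hence a subsequence converges to a variational solution with the potential $\mathbb I_\K$, which proves Theorem~\ref{thm:dq}.\qed

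\subsection{Convergence rate for vanishing inertia}\label{sec:tau}
We return to the original variables. For $\tau=0$ the system is the gradient flow of $E$ with respect to $\|\cdot\|_*$, on the functions with mean $\langle\phi_0\rangle_\Omega$. The functional $E$ is lower semicontinuous, and it is convex up to a multiple of $\|\cdot\|_*^2$. By \cite[Ch.~III]{Brezis} there is a unique solution $\phi_*\in L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*)$, and its energy is bounded. For a.e.\ $t$ and all $\zeta\in H^1(\Omega)$ with mean $\langle\phi_0\rangle_\Omega$, it satisfies
\begin{equation}\label{par}
0\le(\N\pd_t\phi_*+F_1'(\phi_*),\zeta-\phi_*)+(\nabla\phi_*,\nabla(\zeta-\phi_*))+\int_\Omega F_0(\zeta)-F_0(\phi_*)\,dx.
\end{equation}

As in the proof of the deep quench rate in \cite{GLNS}, we add two variational inequalities. Let $e=\phi_\tau-\phi_*$, which has zero mean and satisfies $e(0)=0$. Let $\chi:[0,T]\to[0,1]$ be Lipschitz continuous with $\chi(T)=0$. We take $\zeta=\phi_\tau-\chi e$ in \eqref{VI}, and we take $\zeta=\phi_\tau$ in \eqref{par} and multiply by $\chi$. By convexity the terms with $F_0$ cancel. Since $(\psi_\tau,e)=(\N\pd_t\phi_\tau,e)$, we obtain
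\[
\int_0^T\chi\Big(\frac12\frac d{dt}\|e\|_*^2+\|\nabla e\|^2\Big)dt\le\int_0^TC\chi\|e\|^2+\tau\chi\langle\pd_te,\psi_\tau\rangle+\tau\chi'(e,\psi_\tau)\,dt.
\]
By \eqref{energy}, $\sqrt\tau\,\nabla\psi_\tau$ is bounded in $L^\infty(0,T;L^2(\Omega))$, and $\|\nabla\psi_\tau\|$ and $\|\pd_te\|_*$ are bounded in $L^2(0,T)$. Let $\chi$ approach the characteristic function of $[0,t]$ through nonincreasing functions. Then
\[
\frac12\|e(t)\|_*^2+\int_0^t\|\nabla e\|^2\,dt'\le C\int_0^t\|e\|^2\,dt'+C\tau+C\sqrt\tau\,\|e(t)\|_*.
\]
Theorem~\ref{thm:tau} now follows from $\|e\|^2\le\|e\|_*\|\nabla e\|$ and the inequalities of Young, Gronwall and Poincar\'e.\qed

\end{document}
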